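\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\git}{/\!\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem*{defn}{Definition}

\begin{document}
\title[Factorization of terminal flops]{A short proof of the factorization of three-dimensional terminal flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.-K. Chen proved that a three-dimensional terminal flop is a composition of divisorial contractions to points, blow-ups of smooth curves and their inverses. We give a short proof, which uses neither a classification of flips or flops nor the weak factorization theorem.
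\end{abstract}
\maketitle

\section{Introduction}
Two birational minimal models differ by a sequence of flops \cite{Ko1,Ka}. In dimension three, the work of J. A. Chen and Hacon \cite{CH,C2} breaks every step of the minimal model program into divisorial contractions to points, blow-ups of smooth curves, their inverses, and flops. It is natural to ask whether flops can be removed from this list.

For the Atiyah flop and Reid's pagodas this is classical \cite{Re1}, and Pinkham \cite{Pi} worked out a further example. The general case was settled by H.-K. Chen \cite[Theorem 1.1]{Ch}. He reduces to smooth flops with one flopping curve by an induction on depths and general elephants. He then treats the flops over $cD_4$, $cE_6$, $cE_7$ and $cE_8$ points one at a time, with help from the Koll\'ar--Mori classification of flips. In this paper we give a proof that does not distinguish between types of flops. It applies to any birational map.

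\begin{thm}\label{main}
Let $X\dashrightarrow X'$ be a birational map between projective $\Q$-factorial terminal threefolds, for instance a flop. Then it is a composition of divisorial contractions to points, blow-ups of smooth curves contained in smooth loci, and inverses of such maps. All intermediate varieties are projective, $\Q$-factorial and terminal.
\end{thm}

The resolution theorem of J. A. Chen \cite{C1}, on which \cite{Ch} also relies, reduces us at once to a morphism between smooth threefolds. We first cut such a morphism into \emph{wall crossings} $V_-\to V\leftarrow V_+$. Locally on $V$, a wall crossing is either pulled back from a diagram of surfaces, or is a toric modification over a single point. The precise definition is in Section \ref{sfirst}.

\begin{thm}\label{first}
Every birational morphism between smooth projective threefolds is a composition of maps $V_-\dashrightarrow V_+$ given by wall crossings.
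\end{thm}

This is the three-dimensional case of W{\l}odarczyk's factorization by birational cobordism \cite{W1}. We include a proof, which follows \cite{HK,Th} and \cite[Section 2]{AKMW}. The varieties $V_\pm$ need not be terminal, so we pass to their functorial resolutions $R(V_\pm)$, a device taken from \cite[Section 4]{AKMW}.

\begin{thm}\label{second}
For every wall crossing, the map $R(V_-)\dashrightarrow R(V_+)$ has a factorization as in Theorem \ref{main}.
\end{thm}

One could also deduce Theorem \ref{main} from \cite{C1} and the weak factorization theorem \cite{AKMW,W2,W3}, or the recent strong factorization theorem for threefolds \cite{TZ}, which rests on toroidalization \cite{Cu}. This moves the work into much longer proofs. The main obstacle in the proofs by cobordism is that the toric charts at different points do not match, and it is overcome by torification or by $\pi$-desingularization. Our observation is that in dimension three the charts never need to match. Along a curve of $V$ the problem is one about surfaces, where factorization is canonical and therefore glues. At an isolated point a single chart suffices.

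What remains is a statement about toric threefolds, which we prove by induction on one integer. Toric factorization in dimension three goes back to Danilov \cite{Da}, and Xie \cite{Xi} has recently proved a sharper result than the one we need. Lemma \ref{star} is also found in \cite{Xi}. So is the diagram in Lemma \ref{exch}, which is the toric case of the Chen--Hacon diagram \cite{CH}. Xie derives it from the classification of terminal toric flips \cite{FSTU}; we replace that classification by an integrality argument. Our method does not give the additional information of \cite[Theorem 1.4]{Ch}, namely explicit diagrams for simple smooth flops in which all contractions to points have minimal discrepancy.

Section \ref{spre} states the results we quote. Theorem \ref{first} is proved in Section \ref{sfirst}, and the toric case is treated in Section \ref{storic}. Theorems \ref{second} and \ref{main} are proved in Section \ref{swall}.

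\section{Preliminaries}\label{spre}

\subsection{Conventions}
We work over $\Cc$. A \emph{divisorial contraction to a point} is a projective birational morphism $Y\to X$ of terminal threefolds such that $-K_Y$ is ample over $X$ and the exceptional locus is a prime divisor mapped to a point.

A morphism of $\Q$-factorial terminal threefolds is \emph{elementary} if it is a divisorial contraction to a point, or the blow-up of a smooth irreducible projective curve in the smooth locus. A birational map is \emph{factorizable} if it is a composition of elementary morphisms between projective threefolds and inverses of such morphisms.

\subsection{Resolutions}
\begin{thm}[{\cite[Main Theorem]{C1}}]\label{feas}
Every three-dimensional terminal singularity is resolved by a finite sequence of divisorial contractions to points, each of which is a weighted blow-up of a singular point.
\end{thm}

Each step blows up an ideal cosupported at a point, so it can be performed on a projective threefold. Each step $g\colon Y\to X$ preserves $\Q$-factoriality, because its exceptional divisor is a multiple of $K_Y-g^*K_X$ and so is $\Q$-Cartier. Thus a projective $\Q$-factorial terminal threefold has a factorizable resolution. This is our only input that depends on the classification of non-toric singularities, and it is not needed for smooth flops.

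\begin{thm}[{\cite[Theorem 3.36 and Proposition 3.9.1]{Ko2}}]\label{res}
One can assign to every variety $V$ a resolution $R(V)\to V$, projective over $V$ and an isomorphism over the smooth locus, so that $R(V')=V'\times_VR(V)$ for every smooth morphism $V'\to V$. Actions of algebraic groups on $V$ lift to $R(V)$.
\end{thm}

\subsection{Quotients by $\Cc^*$}\label{squot}
Let $G=\Cc^*$ act on a smooth projective variety $B$. Choose an equivariant embedding in a projective space on which $s\cdot(x_i)=(s^{d_i}x_i)$. For $x\in B$, let $\mu_-(x)$ and $\mu_+(x)$ be the least and the greatest $d_i$ with $x_i\neq0$. They are equal exactly when $x$ is fixed, and their common value is then the \emph{weight} of $x$. In general they are the weights of $\lim_{s\to0}s\cdot x$ and $\lim_{s\to\infty}s\cdot x$. For $k\in\frac12\Z$, the open set
\[ B_k=\{x\in B\mid \mu_-(x)\le k\le\mu_+(x)\} \]
is the semistable locus of a linearization of $\Oo(2)$. So it has a good quotient $\pi\colon B_k\to V_k$ with $V_k$ projective \cite{MFK}. We use Luna's slice theorem at a fixed point.

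\begin{thm}[\cite{Lu}]\label{luna}
Let $x\in B_k$ be a fixed point and put $U=T_xB\git G$. There are an open neighborhood $\Omega$ of $\pi(x)$, an \'etale morphism $\Omega\to U$ taking $\pi(x)$ to the image of the origin, and an equivariant isomorphism $\pi^{-1}(\Omega)\cong\Omega\times_UT_xB$ over $\Omega$.
\end{thm}

\subsection{Terminal toric threefolds}\label{sfans}
Let $U$ be the affine toric variety of a three-dimensional cone $\sigma$ in a lattice $N\cong\Z^3$, and let $0\in U$ be its torus-fixed point. All our fans $\Sigma$ are subdivisions of $\sigma$, and $U_\Sigma$ denotes the associated variety. A subdivision is \emph{projective} if the associated morphism is. We name cones by their primitive generators. The \emph{multiplicity} of $\ang{e_1,e_2,e_3}$ is $|\det(e_1,e_2,e_3)|$.

For simplicial $\Sigma$, let $h_\Sigma$ be the function that is linear on each cone and equals $1$ on the generators of the rays. We call $\Sigma$ \emph{terminal} if it is simplicial and $h_\Sigma>1$ at all other nonzero lattice points of $\sigma$. This means that $U_\Sigma$ is $\Q$-factorial and terminal. Its singularities are then isolated, so the two-dimensional cones of $\Sigma$ are regular.

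\begin{thm}[Terminal lemma \cite{Wh,MS}]\label{white}
A cone $\ang{e_1,e_2,e_3}$ of multiplicity $r>1$ is terminal if and only if $N$ is generated by the $e_i$ and a vector
\[ u=\tfrac1r(c_1e_1+c_2e_2+c_3e_3), \]
where $(c_1,c_2,c_3)$ is a permutation of $(1,a,r-a)$ with $0<a<r$ and $\gcd(a,r)=1$.
\end{thm}

We call $u$ the \emph{Kawamata vector} of the cone. Note that $c_1+c_2+c_3=r+1$, and that replacing $e_i$ by $u$ gives a cone of multiplicity $c_i$. One of these three cones is regular, and the others have types $\frac1a(1,r,-r)$ and $\frac1{r-a}(1,r,-r)$. So the star subdivision at $u$ is again terminal.

\begin{defn}
Suppose that a simplicial fan $\Sigma$ contains cones $\ang{v_1,v_2,w_1}$ and $\ang{v_1,v_2,w_2}$ with
\begin{equation}\label{rel}
b_1w_1+b_2w_2-a_1v_1-a_2v_2=0,\qquad a_i,b_i>0.
\end{equation}
Replacing them by $\ang{w_1,w_2,v_1}$ and $\ang{w_1,w_2,v_2}$ gives a fan $\Sigma^+$. We call this operation an \emph{exchange}. Its \emph{base} is the fan $\bar\Sigma$ in which the two cones are merged into one.

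By Cramer's rule we can \emph{normalize} \eqref{rel} so that the coefficient of each vector is, up to sign, the multiplicity of the cone spanned by the other three. This can be checked on a single coefficient, and it makes all coefficients integers. The \emph{size} of the exchange is then $b_1+b_2$, and its \emph{degree} is the sum of the coefficients,
\[ \delta=b_1+b_2-a_1-a_2. \]
\end{defn}

Toric flips of $\Q$-factorial threefolds are exchanges of positive degree. A minimal model program for a birational morphism to a smooth variety ends with that variety, by the negativity lemma. So the toric minimal model program takes the following form.

\begin{thm}[\cite{Re2}; see \cite{FS,Sa} for non-complete fans]\label{mmp}
Let $\Sigma$ be a regular projective subdivision of a regular fan $\Delta$. There are terminal projective subdivisions $\Sigma=\Sigma_0,\dots,\Sigma_n=\Delta$ of $\Delta$ such that, for each $i<n$, either $\Sigma_i$ is a star subdivision of $\Sigma_{i+1}$, or $\Sigma_{i+1}$ arises from $\Sigma_i$ by an exchange of positive degree whose base is a projective subdivision of $\Delta$.
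\end{thm}

\section{Factorization into wall crossings}\label{sfirst}

\begin{defn}
A diagram $V_-\to V\leftarrow V_+$ of birational morphisms of projective threefolds is a \emph{wall crossing} if there are disjoint closed sets $Z,P\subset V$, with $P$ finite, such that both morphisms are isomorphisms over $V\setminus(Z\cup P)$ and the following hold.
\begin{itemize}
\item[(i)] Over some neighborhood $\Omega$ of each point of $Z$, the diagram is the pull-back by a smooth morphism $\Omega\to S$ of a diagram $S_-\to S\leftarrow S_+$ of projective birational morphisms of surfaces.
\item[(ii)] Over some neighborhood $\Omega$ of each $p\in P$, the diagram is the pull-back by an \'etale morphism $e\colon\Omega\to U$ of a diagram $U_-\to U\leftarrow U_+$ of projective birational toric morphisms. Here $U$ is affine with torus-fixed point $0$, we have $e^{-1}(0)=\{p\}$, and $U_\pm\to U$ are isomorphisms over $U\setminus\{0\}$.
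\end{itemize}
\end{defn}

\begin{lem}\label{wall}
In the notation of Section \ref{squot}, let $\dim B=4$, and let $k$ be an integer such that $B_{k-1/2}$ and $B_{k+1/2}$ are nonempty. Then $V_{k-1/2}\to V_k\leftarrow V_{k+1/2}$ is a wall crossing.
\end{lem}

\begin{proof}
The morphisms come from the inclusions $B_{k\pm1/2}\subset B_k$. Let $P\subset V_k$ be the image of the isolated fixed points of $B_k$, and $Z$ the image of its other fixed points. These sets are closed and disjoint, since $\pi$ is a good quotient. A point of $B_k$ lies outside $B_{k-1/2}$ (resp.\ $B_{k+1/2}$) exactly when it has a limit in $B_k$ as $s\to0$ (resp.\ $s\to\infty$). Such a limit is a fixed point in the same fiber of $\pi$. Hence both morphisms are isomorphisms over $V_k\setminus(Z\cup P)$.

Let $x\in B_k$ be fixed. Diagonalize the action on $T_xB=\A^4$ and apply Theorem \ref{luna}. By the description in terms of limits,
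\[ \pi^{-1}(\Omega)\cap B_{k\pm1/2}=\Omega\times_U\A^4_\pm, \]
where $\A^4_+$ (resp.\ $\A^4_-$) consists of the vectors with a nonzero component of positive (resp.\ negative) weight. Both signs occur, because $B_{k\pm1/2}$ are dense in $B$. So $U$ and $U_\pm=\A^4_\pm/G$ are toric threefolds, and $U_\pm\to U$ are projective and birational. Quotients commute with flat base change, so over $\Omega$ our diagram is the pull-back of $U_-\to U\leftarrow U_+$.

If $x$ is not an isolated fixed point, some coordinate of $\A^4$ has weight zero. It splits off a factor $\A^1$ from the whole toric diagram, which gives (i). If $x$ is isolated, the origin is the only fixed point of $\A^4$. Then $U_\pm\to U$ are isomorphisms over $U\setminus\{0\}$, and (ii) holds after shrinking $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Write the morphism $f\colon Y\to X$ as the blow-up of an ideal sheaf $I$. Let $G$ act on $X\times\Pp^1$ by scaling the coordinate $t$ of $\Pp^1$, and let $B'$ be the blow-up of the subscheme of $X\times\{0\}$ defined by $I$. It has two smooth invariant open subsets. One is $L_X=X\times(\Pp^1\setminus\{0\})$. The other, $L_Y$, is the union of the charts $\operatorname{Spec}\Oo_X[I/g][t/g]$ for local sections $g\ne0$ of $I$; it is the total space of a line bundle on $Y$, and $G$ scales its fibers. Thus $B=R(B')$ is a smooth projective fourfold with a $G$-action, and it contains $L_X$ and $L_Y$.

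Let $m$ be the weight of the zero section $Y\subset L_Y$. Since $\mu_-=m$ on the dense set $L_Y$, the coordinates with $d_i<m$ vanish on $B$. So $x\mapsto\lim_{s\to0}s\cdot x$ is given on $B_m$ by a linear projection, and is a morphism there. It sends $L_Y$ into the closed set $Y$, so it sends all of $B_m$ into $Y$. As $L_Y$ is an invariant neighborhood of $Y$, it follows that $B_m=L_Y$. Therefore $B_{m+1/2}=L_Y\setminus Y$ and $V_{m+1/2}=Y$. In the same way $V_{M-1/2}=X$, where $M$ is the weight of $X\times\{\infty\}$.

For $m<k<M$ the set $B_k$ contains $L_X\cap L_Y$, and the resulting birational map $V_{m+1/2}\dashrightarrow V_{M-1/2}$ is $f$. Now apply Lemma \ref{wall} to $k=m+1,\dots,M-1$.
\end{proof}

\section{Factorization of toric flips}\label{storic}

We use the notation of Section \ref{sfans}. Two terminal fans are \emph{adjacent} if one is the star subdivision of the other at a new ray in the interior of $\sigma$. Two fans are \emph{linked over} a fan $\Delta$ if they are joined by a chain of adjacent terminal fans, all of which are projective subdivisions of $\Delta$.

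\begin{lem}\label{star}
The morphism between the varieties of two adjacent fans is elementary, and it is an isomorphism over $U\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $\Sigma'$ be the star subdivision of $\Sigma$ at the primitive vector $v$. The exceptional locus is a prime divisor $E$, which lies over $0$ because $v$ is interior to $\sigma$. The divisor $-E$ is relatively ample, and $E$ has discrepancy $h_\Sigma(v)-1>0$. So if $v$ is interior to a three-dimensional cone of $\Sigma$, we have a divisorial contraction to a point.

Otherwise $v$ is interior to a cone $\ang{e_1,e_2}$. This cone and its two halves are regular, so $v=e_1+e_2$. Suppose that a cone $\ang{e_1,e_2,e_3}$ of $\Sigma$ has multiplicity $r>1$. Let $u$ be its Kawamata vector, with $c_1\le c_2$, say. Then
\[ ru=c_1v+(c_2-c_1)e_2+c_3e_3, \]
so $h_{\Sigma'}(u)=(c_2+c_3)/r\le1$. This is impossible, since $\Sigma'$ is terminal and $u$ is not on one of its rays. Hence the curve of $\ang{e_1,e_2}$, a copy of $\Pp^1$, lies in the smooth locus, and our morphism is its blow-up.
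\end{proof}

\begin{lem}\label{exch}
Let $\Sigma^+$ arise from a terminal fan $\Sigma$ by an exchange of degree $\delta\ge0$. Then $\Sigma^+$ is terminal, and it is linked to $\Sigma$ over the base $\bar\Sigma$.
\end{lem}

\begin{proof}
The function $h_{\Sigma^+}-h_\Sigma$ is linear on each cone of the star subdivision of $\Sigma$ at $a_1v_1+a_2v_2$. It equals $\delta$ at that vector and vanishes on the other rays. So $h_{\Sigma^+}\ge h_\Sigma$, and $\Sigma^+$ is terminal. Both fans are projective over $\bar\Sigma$, and star subdivisions are always projective.

We use induction on the size, and may assume that $r:=b_1\ge b_2$. If $r=1$, then $\delta\ge0$ forces $a_1=a_2=1$. This is the Atiyah flop: all four cones are regular, and the star subdivision at $v_1+v_2=w_1+w_2$ is adjacent to both $\Sigma$ and $\Sigma^+$.

Let $r>1$. The cone $\ang{v_1,v_2,w_2}$ has multiplicity $r$, and its Kawamata vector $u$ satisfies
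\begin{equation}\label{kaw}
c_1v_1+c_2v_2+c_3w_2-ru=0.
\end{equation}
Put $a_i'=(c_3a_i+b_2c_i)/r$ and $d=(a_2c_1-a_1c_2)/r$. After interchanging $v_1$ and $v_2$ if necessary, we have $d\ge0$. Eliminating either $w_2$ or $v_1$ from \eqref{rel} and \eqref{kaw} gives
\begin{align}
c_3w_1+b_2u-a_1'v_1-a_2'v_2&=0,\label{one}\\
c_1w_1+a_1'w_2-a_1u-dv_2&=0.\label{two}
\end{align}
The coefficients of \eqref{rel} and \eqref{kaw} sum to $\delta$ and $1$. So those of \eqref{one} and \eqref{two} sum to
\[ \delta_1=\frac{c_3\delta-b_2}{r}\qquad\text{and}\qquad\delta_2=\frac{c_1\delta+a_1}{r}>0. \]
We pass from $\Sigma$ to $\Sigma^+$ through the following fans, drawn in cross-section for $d>0$.
\[
\begin{tikzpicture}[scale=0.92,every node/.style={font=\scriptsize,inner sep=1.5pt}]
\foreach \x/\lab in {0/{\Sigma},3.3/{\Sigma_1},6.6/{\Sigma_2},9.9/{\Sigma_3},13.2/{\Sigma^+}}{
\begin{scope}[shift={(\x,0)}]
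\draw (-1,0) node[left]{$v_1$} -- (0.3,1) node[above]{$w_2$} -- (1,0) node[right]{$v_2$} -- (0.3,-1) node[below]{$w_1$} -- cycle;
\node[font=\small] at (0.1,-1.8) {$\lab$};
\end{scope}}
\foreach \x in {3.3,6.6,9.9}{
\begin{scope}[shift={(\x,0)}]
\draw (-1,0)--(-0.1,0.38)--(0.3,1);
\fill (-0.1,0.38) circle (1.4pt);
\node at (-0.22,0.15) {$u$};
\end{scope}}
\draw (-1,0)--(1,0);
\draw (2.3,0)--(4.3,0)--(3.2,0.38);
\draw (7.6,0)--(6.5,0.38)--(6.9,-1);
\draw (9.8,0.38)--(10.2,-1)--(10.2,1);
\draw (13.5,-1)--(13.5,1);
\end{tikzpicture}
\]
Here $\Sigma_1$ is the star subdivision of $\Sigma$ at $u$. It is terminal, so it is adjacent to $\Sigma$.

\emph{The first exchange.} Relation \eqref{one} defines an exchange from $\Sigma_1$ to a fan $\Sigma_2$. The relation is normalized, since $\ang{v_1,v_2,u}$ has multiplicity $c_3$. So the exchange has size $c_3+b_2<r+b_2$, and $a_1'$, $a_2'$ and its degree $\delta_1$ are integers.

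We claim that $\delta_1\ge0$. If not, then $\delta_1\le-1$, and since $b_2\le r$ this forces $\delta=0$ and $b_2=r$. Then $a_i'=c_i+c_3a_i/r$ is an integer and $\gcd(c_3,r)=1$, so $r$ divides $a_i$. As $a_1+a_2=2r$, relation \eqref{rel} becomes $v_1+v_2=w_1+w_2$. The nonzero lattice vector
\[ v_1+v_2-u=\tfrac1r\bigl((c_2-1)v_1+(c_1-1)v_2+c_3w_1\bigr) \]
then has $h_\Sigma=(r-1)/r<1$, a contradiction. This proves the claim. By induction, $\Sigma_2$ is terminal and is linked to $\Sigma_1$ over the base of this exchange.

\emph{The second exchange.} If $d=0$, then $u\in\ang{w_1,w_2}$, and $\Sigma_2$ is the star subdivision of $\Sigma^+$ at $u$. If $d>0$, relation \eqref{two} defines an exchange from $\Sigma_2$ to the star subdivision $\Sigma_3$ of $\Sigma^+$ at $u$. The relation is normalized, since $\ang{u,v_2,w_2}$ has multiplicity $c_1$. So the exchange has degree $\delta_2>0$. From $\delta_1\ge0$ we get $a_1'<c_3+b_2$, so its size is
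\[ c_1+a_1'<c_1+c_3+b_2\le r+b_2. \]
By induction, $\Sigma_3$ is terminal and is linked to $\Sigma_2$ over the base of this exchange.

\emph{Projectivity.} It remains to see that these two bases are projective over $\bar\Sigma$. In each case the only nontrivial fiber over $U_{\bar\Sigma}$ is the toric surface of the ray $u$. Its fan has three rays, so it has Picard number one. Take the divisor of $w_2$ for the first base, and that of $v_1$ for the second. It is $\Q$-Cartier, because its ray lies only in simplicial cones. It meets the surface in a curve, so it is relatively ample.
\end{proof}

\begin{cor}\label{toric}
Let $\Sigma$ be a regular projective subdivision of a regular fan $\Delta$, such that $U_\Sigma\to U_\Delta$ is an isomorphism over $U\setminus\{0\}$. Then $\Sigma$ and $\Delta$ are linked over $\Delta$.
\end{cor}

\begin{proof}
Apply Theorem \ref{mmp}. The rays of $\Sigma$ that are not in $\Delta$ are interior to $\sigma$, so each star subdivision in the sequence relates adjacent fans. Lemma \ref{exch} handles the exchanges.
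\end{proof}

\section{Factorizing wall crossings}\label{swall}

Fix a wall crossing $V_-\to V\leftarrow V_+$. We shrink the neighborhoods $\Omega$ so that those in (i) miss $P$, and those in (ii) meet $Z\cup P$ only in $p$. By Theorem \ref{res}, the map $R(V_-)\dashrightarrow R(V_+)$ is an isomorphism over $V\setminus(Z\cup P)$. We deal first with $Z$ and then with $P$.

\begin{lem}\label{curves}
There are compositions $A_\pm\to R(V_\pm)$ of blow-ups of smooth curves lying over $Z$, such that $A_-\dashrightarrow A_+$ is an isomorphism over $V\setminus P$.
\end{lem}

\begin{proof}
Consider two smooth surfaces that are projective and birational over a surface $S$. The map between them is factorized by the following classical rule (cf.\ \cite[V.5]{Ha}). First blow up the source along the reduced indeterminacy locus of the map, and repeat until the map is a morphism. Then blow up the target along the reduced indeterminacy locus of the inverse, and repeat. In this second stage the map remains a morphism, and after finitely many steps it is an isomorphism.

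Apply the same rule to $R(V_-)\dashrightarrow R(V_+)$, using only the part of each indeterminacy locus that lies over $Z$. Take $\Omega\to S$ as in (i), and replace $S$ by the image of $\Omega$. Over $\Omega$ we have $R(V_\pm)=\Omega\times_SR(S_\pm)$ by Theorem \ref{res}. Closures of graphs commute with smooth base change, and hence so do reduced indeterminacy loci. The same is true of blow-ups. So over $\Omega$ our procedure is the pull-back of the one for $R(S_-)\dashrightarrow R(S_+)$. In particular each center is locally a union of fibers of a smooth morphism to a surface. Being closed, it is a disjoint union of smooth projective curves. Finitely many $\Omega$ cover $Z$, so the procedure stops.
\end{proof}

\begin{lem}\label{points}
The map $A_-\dashrightarrow A_+$ is factorizable.
\end{lem}

\begin{proof}
Let $\Gamma\subset A_-\times_VA_+$ be the closure of the graph, and put $Y=R(\Gamma)$. Let $A$ be either of $A_\pm$. It suffices to factorize $Y\to A$, which is an isomorphism over $V\setminus P$.

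Take $p\in P$ and $\Omega\to U$ as in (ii). Let $\Gamma_U$ be the closure of the graph of $R(U_-)\dashrightarrow R(U_+)$. By Theorem \ref{res}, the torus acts on $R(U_\pm)$ and on $R(\Gamma_U)$, so these are smooth toric varieties. By the same theorem, $Y\to A$ is over $\Omega$ the pull-back of $R(\Gamma_U)\to R(U_\pm)$. Write this last morphism as $U_\Sigma\to U_\Delta$. It is projective and is an isomorphism over $U\setminus\{0\}$. So Corollary \ref{toric} gives a chain of adjacent fans from $\Sigma$ to $\Delta$.

Choose a member $\Sigma_p$ of this chain for every $p\in P$. The morphism $U_{\Sigma_p}\to U_\Delta$ is an isomorphism over $U\setminus\{0\}$, and $p$ is the only point of $\Omega$ over $0$. So the varieties $\Omega\times_UU_{\Sigma_p}$ glue to the part of $A$ over $V\setminus P$, and give a variety $A'$ that is proper over $A$. It has only terminal quotient singularities, so it is $\Q$-factorial and terminal. Since $U_\Delta$ is smooth, the projective morphism $U_{\Sigma_p}\to U_\Delta$ has a relatively ample divisor that is exceptional, and therefore lies over $0$. The pull-backs of these divisors add up to a divisor on $A'$ that is ample over $A$. Hence $A'$ is projective.

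Now move along the chains, one step and one point $p$ at a time. The corresponding varieties $A'$ lead from $Y$ to $A$. At each step the exceptional divisor and its image are identified with their toric counterparts, because they lie over $p$. So by Lemma \ref{star} each step is an elementary morphism or the inverse of one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Combine Lemmas \ref{curves} and \ref{points}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{feas} we may assume that $X$ and $X'$ are smooth. After resolving the closure of the graph, it suffices to factorize a birational morphism $Y\to X$ of smooth projective threefolds. Theorem \ref{first} writes it as a sequence
\[ Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_n=X \]
of maps given by wall crossings. Each map $R(Y_i)\dashrightarrow R(Y_{i+1})$ is factorizable by Theorem \ref{second}. Since $R(Y_0)=Y$ and $R(Y_n)=X$, so is $Y\to X$.
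\end{proof}

\begin{rk}
If $X\dashrightarrow X'$ is a flop over $W$, the whole factorization takes place over $W$. Indeed, in the proof of Theorem \ref{first} the invariant morphism $B\to X$ descends to every $V_k$, and all the varieties constructed in this section map to some $V_k$.
\end{rk}

\end{document}
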